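\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qustn}[thm]{Question}

\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cu}{\mathbb C_u}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Geometric property (T) comes from Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a sequence of finite connected graphs of bounded degree. We prove that $X$ has geometric property (T) if and only if it is an expander whose large-scale geometry agrees, off sets of arbitrarily small density, with that of a sequence of Schreier graphs of one Kazhdan group. No group action on $X$ is assumed. The result applies in particular to warped cones.

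The small sets cannot be dispensed with. We show that a graph of bounded degree is quasi-isometric to a Schreier graph of a Kazhdan group if and only if it has the cohomological property (T) of Mimura, Ozawa, Sako and Suzuki.

We also prove that this holds for every simplicial complex of bounded degree satisfying \.Zuk's spectral condition.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph has geometric property (T), in the sense of Willett and Yu \cite{WY}, if its Laplacian has a uniform spectral gap in all representations of the algebra of finite propagation matrices. The basic examples come from groups. Finite Schreier graphs of a Kazhdan group have geometric property (T), and a box space has it only if the group is Kazhdan \cite[Theorem~7.3]{WY}.

Roe's warped cones \cite{Roe} are natural candidates for examples of a different origin, and Winkel \cite{Win} asked when they have geometric property (T). Extending joint work with Deng \cite{DT}, Toyota \cite{Toy} proved that free isometric actions on compact manifolds never give such examples. He also proved that $SL_m(\mathbb Z)\curvearrowright\mathbb T^m$ does give one for $m\geq3$, by identifying the warped cone with Schreier graphs of the Kazhdan group $\mathbb Z^m\rtimes SL_m(\mathbb Z)$. Alekseev and Drigalla \cite{AD} obtained further examples from sofic approximations of Kazhdan groups, as well as a criterion of \.Zuk type. The definition of geometric property (T), however, does not mention a group. This raises the following question.

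\begin{qustn}\label{question}
Is there a Kazhdan group behind every sequence of finite graphs with geometric property (T)?
\end{qustn}

The closest earlier result concerns Cayley graphs, where the group is supplied by the edge labels. It involves a cohomological version of the property, which we recall in Section~\ref{prelim}.

\begin{thm}[\cite{MOSS} Theorem~1.1]
For a sequence of Cayley graphs of finite $k$-marked groups, geometric property (T) and cohomological property (T) are both equivalent to Kazhdan's property (T) for all limits of the sequence in the space of marked groups.
\end{thm}

We answer Question~\ref{question} for arbitrary graphs. Let $X=\bigsqcup X_n$ be a disjoint union of finite connected graphs of uniformly bounded degree. A \emph{core} of $X$ is a disjoint union $Y=\bigsqcup Y_n$ of connected graphs with vertex sets $V_n\subseteq X_n$ such that $|V_n|\geq|X_n|/2$, the edges of $Y$ have bounded length in $X$, and for every $R$
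\begin{equation}\label{core}
\lim_{R'\to\infty}\ \sup_n\ \frac{\#\{(x,y)\in V_n^2:\ \dist_X(x,y)\leq R,\ \dist_Y(x,y)>R'\}}{|X_n|}=0.
\end{equation}
Thus at every scale the two metrics control each other off a set of arbitrarily small density. Our main result is the following.

\begin{thm}\label{main}
The space $X=\bigsqcup X_n$ has geometric property (T) if and only if it is an expander and has a core which is quasi-isometric to a Schreier graph of a Kazhdan group. In that case, for every $\delta>0$ the core can be chosen so that $|V_n|\geq(1-\delta)|X_n|$ for all $n$.
\end{thm}

One cannot always take $Y=X$; see Section~\ref{example}. The next theorem says exactly when one can. Its graphs may be infinite or disconnected.

\begin{thm}\label{exact}
For a graph $X$ of bounded degree, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is quasi-isometric to a Schreier graph of a Kazhdan group.
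\item $X$ has cohomological property (T).
\item Every harmonic cocycle of $X$ is zero.
\end{enumerate}
If these hold, then for some $N$ a Kazhdan group acts on $X\times\{1,\dots,N\}$, and the projection from the Schreier graph to $X$ is a quasi-isometry.
\end{thm}

The levels of the warped cone of a Lipschitz action on a compact connected Riemannian manifold are uniformly quasi-isometric to finite connected graphs $X_n$ of bounded degree \cite[Proposition~1.10]{Roe}. Geometric property (T) passes to this discretization \cite{Win}. So the mechanism found in \cite{Toy} for the torus is the general one, with no assumption of freeness or of an invariant measure.

\begin{cor}
If such a warped cone has geometric property (T) and $\delta>0$, then for some $N$ a single Kazhdan group acts on all the sets $X_n\times\{1,\dots,N\}$. Each element moves points a uniformly bounded warped distance, and one orbit contains at least $(1-\delta)N|X_n|$ points.
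\end{cor}

Theorem~\ref{exact} also applies to bounded degree high-dimensional expanders satisfying \.Zuk's condition \cite{Zuk}, whether or not they have any symmetry.

\begin{thm}\label{zuk}
Let $K$ be a two-dimensional simplicial complex of bounded degree. Suppose that every vertex link is a connected graph whose normalized Laplacian has first positive eigenvalue at least $\lambda>1/2$. Then the $1$-skeleton of $K$ is quasi-isometric to a Schreier graph of a Kazhdan group.
\end{thm}

Our groups are close to the topological full groups of \cite{Nek}. To prove property (T) we let $N\to\infty$ and study a limit of symmetric harmonic affine actions. This strategy is that of Fournier-Facio, Sauer and Schesler \cite{FSS} for Brin--Thompson groups. It builds on \cite{Sha} and on the splitting of the squared Laplacian in \cite{KKN}. Our analysis of the limit is modelled on Olshanski's semigroup method \cite{Ols}. The new step is to colour $X$ by a Tanner code \cite{Tan,SS} which protects the local geometry of $X$ itself; this reduces the cohomology of the group to that of the graph. Theorem~\ref{main} needs in addition an edge deletion procedure, related in spirit to \cite{Kun,AD}. The proofs use ultraproducts and give no bound on $N$.

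\section{Preliminaries on geometric property (T) and cocycles}\label{prelim}

Graphs are countable and of bounded degree, and may have multiple edges. Different components are at infinite distance, and the constants of a quasi-isometry do not depend on the component. A Schreier graph may come from a non-transitive action. We write $[n]=\{1,\dots,n\}$.

\subsection{Representations}

Split the edges of a graph $X$ into a finite non-empty family $S$ of matchings, and view each matching as an involution of $X$. The free product $F$ of copies of $\mathbb Z/2$ indexed by $S$ acts on $X$, and on functions by $(w\varphi)(x)=\varphi(w^{-1}x)$. The algebra $\Cu[X]$ of bounded matrices of finite propagation consists of the finite sums $\sum\varphi_ww$ with $\varphi_w\in\ell^\infty(X)$. Put
\[
\Delta=\sum_{s\in S}(1-s),\qquad P=1-\frac{\Delta}{2|S|}.
\]
Let $\Omega_k$ be the family of the $(2|S|)^k$ products $s_1\cdots s_k$, where each factor runs through $S$ and $|S|$ copies of the identity. This family is symmetric under inversion, and its average is $P^k$.

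A \emph{representation} of $X$ is a unital $*$-representation $\pi$ of $\Cu[X]$ on a Hilbert space $\HH$. We write $p_U=\pi(1_U)$. Giving $\pi$ is the same as giving a unitary representation of $F$ and a finitely additive projection-valued measure $U\mapsto p_U$ on all subsets of $X$ such that
\[
\pi(w)p_U\pi(w)^{-1}=p_{wU},\qquad p_U\pi(w)=p_U\ \text{ if $w$ fixes $U$ pointwise}.
\]
Indeed, given finitely many words, $X$ splits into finitely many sets on each of which any two of their inverses agree everywhere or nowhere. Hence $\sum\varphi_ww\mapsto\sum\pi(\varphi_w)\pi(w)$ is well defined.

A vector $u$ is \emph{invariant} if $\pi(\Delta)u=0$. Then $u$ is fixed by $F$, and $\pi(T)u=0$ for every $T\in\Cu[X]$ with zero row sums.

\begin{dfn}[\cite{WY}]\rm
The graph $X$ has \emph{geometric property (T)} if there is $c>0$ such that the spectrum of $\pi(\Delta)$ lies in $\{0\}\cup[c,\infty)$ for every representation $\pi$. A union of finite connected graphs is an \emph{expander} if this holds on $\ell^2(X)$.
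\end{dfn}

\subsection{Cocycles}

\begin{dfn}\rm
A \emph{cocycle} of $X$ in a representation $\pi$ is a map $b:F\to\HH$ such that $b(vw)=b(v)+\pi(v)b(w)$, and $p_Ub(w)=0$ whenever $w$ fixes $U$ pointwise. It is a \emph{coboundary} if $b(w)=\pi(w)\xi-\xi$ for some $\xi$, and \emph{harmonic} if $\sum_{s}b(s)=0$. The graph has \emph{cohomological property (T)} if every cocycle in every representation is a coboundary.
\end{dfn}

If $v^{-1}$ and $w^{-1}$ agree on $U$, then $p_Ub(v)=p_Ub(w)$. So $\Theta(\sum\varphi_ww)=\sum\pi(\varphi_w)b(w)$ is well defined, and it is a module map on the left ideal $I$ of matrices with zero row sums. Every module map $I\to\HH$ arises in this way. The definition is therefore that of \cite{MOSS}, written in terms of generators.

A harmonic coboundary is zero, so (b) implies (c) in Theorem~\ref{exact}. Also, (c) implies geometric property (T). Indeed, if there is no spectral gap, then there are vectors $\xi_j$ in representations $\pi_j$ with $\langle\pi_j(\Delta)\xi_j,\xi_j\rangle=1$ and $\|\pi_j(\Delta)\xi_j\|\to0$. An ultralimit of their coboundaries is a non-zero harmonic cocycle.

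\begin{lem}
In Theorem~\ref{exact}, (a) implies (b).
\end{lem}

\begin{proof}
Let $Z$ be a Schreier graph of a Kazhdan group $\Gamma$ that is quasi-isometric to $X$. The quasi-isometry has bounded fibres, so we may regard $Z$ as a subset of $X\times[m]$. Let $\Gamma$ act trivially outside $Z$. Its elements then become matrices in $M_m(\Cu[X])$.

Let $e=(1,\dots,1)^{\mathsf T}\in\Cu[X]^m$, and let $\Theta:I\to\HH$ be a module map. Then $\gamma\mapsto\Theta((\gamma-1)e)\in\HH^m$ is a cocycle of $\Gamma$. By property (T) it equals $\pi(\gamma-1)\eta$ for some $\eta\in\HH^m$.

For $x\in X$ choose $z(x)\in Z$ lying over a point at bounded distance from $x$. Let $u\in M_{1\times m}(\Cu[X])$ have $x$-th row $\delta_{z(x)}$. The points $z(sx)$ and $z(x)$ are at bounded distance in $Z$. Hence $(s-1)u$ is a finite sum $\sum u_\gamma(\gamma-1)$ with $u_\gamma\in M_{1\times m}(\Cu[X])$, and so $\Theta((s-1)ue)=\pi((s-1)u)\eta$. Since $ue-1\in I$, we get
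\[
\Theta(s-1)=\pi(s-1)\bigl(\pi(u)\eta-\Theta(ue-1)\bigr)\qquad(s\in S).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{exact}}

Throughout this section we assume (c). We first prove a fixed point theorem for structures that resemble cocycles of $X$, but in which $U\mapsto p_U$ need not be additive. We then show that a failure of property (T) for our groups would produce such a structure with no fixed point.

\subsection{A fixed point theorem}

Partitions are finite, and their members are called atoms. Let $\BB$ be an $F$-invariant Boolean algebra of subsets of $X$.

\begin{dfn}\rm
A \emph{$\BB$-system} consists of an affine isometric action of $F$ on a Hilbert space $\HH$ with linear part $\pi$, projections $p_U$ for $U\in\BB$, and affine maps $D_\PP:\HH\to\HH$ for the partitions $\PP\subseteq\BB$ of $X$. The linear part of $D_\PP$ must be $q_\PP:=1-\sum_{U\in\PP}p_U$, and we require:
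\begin{enumerate}[(S1)]
\item $p_\emptyset=0$, $p_X=1$, $p_Up_V=p_{U\cap V}$ and $\pi(w)p_U\pi(w)^{-1}=p_{wU}$;
\item $p_U(wz-z)=0$ for all $z$ if $w$ fixes $U$ pointwise;
\item $q_\PP D_{\PP'}=D_\PP$ if $\PP'$ refines or equals $\PP$;
\item $D_{w\PP}(wz)=\pi(w)D_\PP(z)$.
\end{enumerate}
\end{dfn}

The $q_\PP$ are commuting projections. A model to keep in mind is the $\ell^2$-space on the non-empty finite sets $K\subseteq X$. There $p_U$ is the indicator of $K\subseteq U$, and $q_\PP$ is the indicator that $K$ meets at least two atoms of $\PP$.

For $z\in\HH$ put
\[
e(z)=\Bigl(\sum_s\|sz-z\|^2\Bigr)^{1/2},\qquad h(z)=\sum_s(sz-z),\qquad Pz=z+\frac{h(z)}{2|S|}.
\]
Then $P^kz$ is the average of $wz$ over $w\in\Omega_k$.

\begin{lem}\label{gap}
There are $\varepsilon>0$ and a partition $\PP_0$ of $X$ such that, in every $\BB$-system with $\PP_0\subseteq\BB$,
\[
D_{\PP_0}z=0\quad\Longrightarrow\quad\|h(z)\|^2\geq\varepsilon\,e(z)^2.
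\]
\end{lem}

\begin{proof}
Otherwise, for each pair $i=(\PP_i,\varepsilon_i)$ there are a system and a point $z_i$ with $D_{\PP_i}z_i=0$, $e(z_i)=1$ and $\|h(z_i)\|^2<\varepsilon_i$. Direct these pairs by refinement and decreasing $\varepsilon_i$, and form the ultraproduct along an ultrafilter containing all tails. It carries $\pi$, projections $p_U$ for \emph{all} $U\subseteq X$, and the map $b(w)=(wz_i-z_i)_i$.

Fix $\PP$ and $w$. Eventually $\PP_i$ refines both $\PP$ and $w^{-1}\PP$. Then $D_\PP z_i=D_\PP(wz_i)=0$ by (S3) and (S4), so $q_\PP b(w)=0$. Thus $b$ takes values in $\bigcap_\PP\ker q_\PP$. This subspace is invariant under $\pi$ and the $p_U$, and $U\mapsto p_U$ is additive on it. By (S2), it is a representation of $X$ and $b$ is a cocycle. This cocycle is harmonic and non-zero, which contradicts (c).
\end{proof}

The next lemma provides a colouring in which a disagreement between two points spreads to half of their corresponding neighbours.

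\begin{lem}\label{code}
For every partition $\PP$ of $X$ and every $k\geq1$, there is a partition $\LL$ refining $\PP$ with the following property. If $x$ and $x'$ lie in different atoms of $\LL$, then so do $wx$ and $wx'$ for at least half of the $w\in\Omega_k$.
\end{lem}

\begin{proof}
Write $\Omega_k=(w_i)_{i\in[M]}$. Choose a finite field $\mathbb K$ with $2M$ distinct non-zero elements $\alpha_1,\dots,\alpha_M,\beta_1,\dots,\beta_M$. We look for scalars $t_{x,i}\in\mathbb K^\times$ and polynomials $f_x$ of degree at most $M$, with coefficients in $\mathbb K^m$, such that
\begin{equation}\label{tanner}
f_x(0)=\mu(x),\qquad t_{x,i}\,f_x(\alpha_i)=f_{w_ix}(\beta_i)\qquad(x\in X,\ i\in[M]).
\end{equation}
Here $\mu:X\to\mathbb K^m$ will be chosen below.

Take the values $f_x(\alpha_i)$ as unknowns. By Lagrange interpolation, \eqref{tanner} is a linear system indexed by $X\times[M]$ with matrix $T-A$. The matrix $T$ is diagonal with entries $t_{x,i}$, and $A$ is a row-finite matrix over $\mathbb K$. Only the right-hand side depends on $\mu$.

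Enumerate $X\times[M]$, and choose the $t_{x,i}$ in turn so that all leading principal minors of $T-A$ are non-zero. This is possible because each minor is an affine function of the last scalar, with the preceding minor as its slope. For any $\mu$, every finite initial set of equations is now solvable. By compactness the whole system is solvable.

Choose $m$ and $\mu$ so that $\mu(x)$ determines the atom of $\PP$ containing $x$, all the $t_{x,i}$, and all the $t_{w_i^{-1}x,i}$. Let $\LL$ be the partition into level sets of $x\mapsto f_x$. By \eqref{tanner}, the polynomial $f_{w_ix}$ determines $f_x(\alpha_i)$, and $f_{w_i^{-1}x}$ determines $f_x(\beta_i)$.

If $f_x\neq f_{x'}$, these polynomials differ at no fewer than $M$ of the $2M$ points $\alpha_i,\beta_i$. Hence
\[
\#\{i:f_{w_ix}\neq f_{w_ix'}\}+\#\{i:f_{w_i^{-1}x}\neq f_{w_i^{-1}x'}\}\geq M.
\]
The two terms are equal because $\Omega_k$ is symmetric.
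\end{proof}

\begin{prop}\label{fixed}
There is a partition $\LL$ of $X$ such that every $\BB$-system with $\LL\subseteq\BB$ has an $F$-fixed point $z$ with $D_\LL z=0$.
\end{prop}

\begin{proof}
Take $\varepsilon<|S|$ and $\PP_0$ from Lemma~\ref{gap}. Put $\tau=(1-\varepsilon/|S|)^{1/2}$ and $C=(1-\tau)^{-1/2}$, and choose $k$ with $32C|S|^{1/2}\tau^k\leq1$. Apply Lemma~\ref{code} to this $k$ and to the common refinement of the $w\PP_0$ with $|w|\leq2k$. This defines $\LL$.

Write $D=D_\LL$, $q=q_\LL$ and $q_w=q_{w\LL}$. The symbol $\EE_w$ denotes the average over $\Omega_k$. We need three estimates.

\emph{The code.} We have
\begin{equation}\label{half}
\|q\,\EE_w(1-q_w)\|\leq\tfrac12.
\end{equation}
To see this, let $\BB_0$ be the finite Boolean algebra generated by $\LL$ and the $w\LL$ with $w\in\Omega_k$. Let $\chi$ be a character of the commutative algebra generated by the $p_U$ with $U\in\BB_0$. By (S1) there is a non-empty $K\in\BB_0$ such that $\chi(p_U)=1$ exactly when $K\subseteq U$. If $\chi(q)=1$, then $K$ meets two atoms of $\LL$. By Lemma~\ref{code}, $\chi(q_w)=1$ for at least half of the $w$. This proves \eqref{half}.

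\emph{Decay of energy.} Since $\pi(s)(sz-z)=-(sz-z)$, expanding the square gives $e(Pz)^2\leq e(z)^2-\|h(z)\|^2/|S|$. If $Df=0$, then $D_{\PP_0}(wf)=0$ for $|w|\leq2k$, and so $D_{\PP_0}(P^jf)=0$ for $j\leq2k$. Lemma~\ref{gap} yields
\begin{equation}\label{decay}
e(P^{j+1}f)\leq\tau\,e(P^jf)\qquad(Df=0,\ j\leq2k).
\end{equation}

\emph{Long displacements.} Let $g=P^kf$ with $Df=0$, and let $a_j$ be the average of $\|wg-g\|^2$ over $\Omega_j$. Write $\|wsg-g\|=\|sg-w^{-1}g\|$ and expand. For $j<k$ this gives
\begin{align*}
a_{j+1}-a_j&=a_1-2\re\langle Pg-g,P^jg-g\rangle\\
&=\frac1{2|S|}\sum_s\re\langle sP^jg-P^jg,\,sg-g\rangle\leq\tau^je(g)^2,
\end{align*}
where the last step uses \eqref{decay}. Summing over $j$, we obtain
\begin{equation}\label{long}
\EE_w\|wg-g\|\leq Ce(g).
\end{equation}

Now iterate. Given $g$ as above, put $f'=g-Dg$, so that $Df'=0$, and put $g'=P^kf'$. By \eqref{decay},
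\[
e(g')\leq\tau^k\bigl(e(g)+2|S|^{1/2}\|Dg\|\bigr).
\]
By (S3), $qD_{w\LL}=q_wD$, since both sides equal $qq_wD_{\LL\vee w\LL}$. Together with (S4), this gives
\[
D(wf')=D(wg)-q\pi(w)Dg=(1-q_w)D(wg)=(1-q_w)\bigl(Dg+q(wg-g)\bigr).
\]
Averaging over $w$ and using \eqref{half} and \eqref{long}, we get
\[
\|Dg'\|\leq\tfrac12\|Dg\|+Ce(g).
\]
By the choice of $k$, the quantity $\Phi(g)=\|Dg\|+4Ce(g)$ satisfies $\Phi(g')\leq\frac34\Phi(g)$. Moreover $\|g'-g\|\leq\|Dg\|+k\,e(f')$, which is at most a constant times $\Phi(g)$. Starting from $g=P^k(-D(0))$, the iterates therefore converge to a point $z$ with $\Phi(z)=0$.
\end{proof}

\subsection{The groups}

Fix $\LL$ as in Proposition~\ref{fixed}, and let $\BB$ be the Boolean algebra generated by the translates of its atoms. We use two kinds of permutations of $X\times\mathbb N$.
\begin{itemize}
\item For $w\in F$, the permutation $w_i$ acts as $w$ on $X\times\{i\}$ and trivially elsewhere.
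\item For $U\subseteq X$ and a finitely supported permutation $\omega$ of $\mathbb N$, the permutation $\omega^U$ sends $(x,i)$ to $(x,\omega i)$ if $x\in U$, and fixes it otherwise.
\end{itemize}
For $i\neq j$, let $T_{ij}$ be the family consisting of the $s_i$ and $s_j$ for $s\in S$ and the $(i\,j)^A$ for $A\in\LL$. Put
\[
\Gamma_n=\langle T_{ij}:1\leq i<j\leq n\rangle,\qquad\Gamma_\infty=\bigcup_n\Gamma_n.
\]
The projection from the Schreier graph of $\Gamma_n\curvearrowright X\times[n]$ to $X$ is a quasi-isometry. So it suffices to prove the following.

\begin{thm}\label{kazhdan}
The group $\Gamma_n$ has Kazhdan's property (T) for all sufficiently large $n$.
\end{thm}

The group $\Gamma_\infty$ contains the finitary symmetric group $W=\{\omega^X\}$. We record two further facts.

First, $\omega^U\in\Gamma_\infty$ for all even $\omega$ and all $U\in\BB$. Indeed, the sets $U$ with this property include the atoms of $\LL$, and their class is closed under translation and complements. It is closed under intersections because $[\omega^U,\omega'^V]=[\omega,\omega']^{U\cap V}$ and the infinite alternating group is perfect.

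Second, for finite $J\subset\mathbb N$, the pointwise stabilizer of $X\times J$ in $\Gamma_\infty$ is generated by the $T_{ij}$ with $i,j\notin J$. Indeed, suppose that $g\in\Gamma_n$ fixes $X\times J$, where $J\subseteq[n]$. Then $g$ is unchanged under conjugation by an element of $W$ that exchanges $J$ with a set of indices beyond $n$.

Suppose from now on that Theorem~\ref{kazhdan} fails.

\begin{lem}\label{limit}
There are a unitary representation $\pi$ of $\Gamma_\infty$ with no non-zero invariant vector and a non-zero group cocycle $b$ with the following properties. We write $B_{ij}=\sum_{t\in T_{ij}}b(t)$.
\begin{enumerate}[(i)]
\item $b$ vanishes on $W$.
\item $\pi(t')b(t)=b(t)$ for $t\in T_{ij}$ and $t'\in T_{kl}$ with $\{i,j\}\cap\{k,l\}=\emptyset$.
\item $\re\langle B_{12},B_{13}\rangle\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $n\geq4$ such that $\Gamma_n$ is not Kazhdan. The element $\sum_{i<j\leq n}\sum_{t\in T_{ij}}(1-t)$ has no spectral gap. As in Section~\ref{prelim}, we obtain an affine isometric action with no fixed point and a point $o$ with $\sum_{i<j}\sum_{t\in T_{ij}}(to-o)=0$.

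The points satisfying this equation form an affine subspace invariant under the symmetric group on $[n]$. By averaging, we may assume that this finite group fixes $o$. Let $b(g)=go-o$, and rescale so that $\sum_{t\in T_{12}}\|b(t)\|^2=1$. By symmetry,
\[
0=\|B_{12}\|^2+2(n-2)\re\langle B_{12},B_{13}\rangle+\binom{n-2}2\re\langle B_{12},B_{34}\rangle.
\]
If $t$ and $t'$ commute and $t^2=t'^2=1$, then $\pi(t)b(t)=-b(t)$ and $(1-\pi(t'))b(t)=(1-\pi(t))b(t')$. It follows that
\[
\langle b(t),b(t')\rangle=\tfrac14\|\pi(t')b(t)-b(t)\|^2.
\]
Thus $\langle B_{12},B_{34}\rangle\geq0$, which gives (iii). Since $\|B_{12}\|$ is bounded, we also get $\langle B_{12},B_{34}\rangle=O(1/n)$. Therefore (ii) holds in an ultralimit as $n\to\infty$.

Finally, $\pi(t)b(t)=-b(t)$ for every generator $t$. So $b$ is orthogonal to the invariant vectors, and we may discard them.
\end{proof}

Let $E\subseteq X\times[m]$ for some $m$. Say that a vector is \emph{supported on $E$} if it is fixed by every $g\in\Gamma_\infty$ that fixes $E$ pointwise. If $v$ is supported on $E$, then $\pi(g)v$ is supported on $gE$. By Lemma~\ref{limit}(ii) and the second fact above, $b(g)$ is supported on $X\times J$ whenever $g$ is a product of generators with indices in $J$. In particular, $b(w_1)$ is supported on $X\times\{1\}$.

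For $U\in\BB$, let $\HH_U$ be the space of vectors supported on $U\times\{1\}$, and let $p_U$ be the projection onto it. Write $\Pi=p_X$.

\begin{lem}\label{support}
Let $U,V\in\BB$.
\begin{enumerate}[(i)]
\item If $v$ is supported on $E$ and $E\cap(X\times\{1\})\subseteq U\times\{1\}$, then $\Pi v\in\HH_U$.
\item If $v$ and $v'$ are supported on $X\times\{1,2\}$ and $X\times\{1,3\}$ respectively, then $\langle v,v'\rangle=\langle\Pi v,\Pi v'\rangle$.
\item If $g^{-1}$ and $g'^{-1}$ agree on $U\times\{1\}$, then $p_U\pi(g)=p_U\pi(g')$ and $p_Ub(g)=p_Ub(g')$.
\item $p_Up_V=p_{U\cap V}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\omega_j\in W$ fix the index $1$ and move the other indices occurring in $E$ beyond $j$. An element that fixes $U\times\{1\}$ pointwise also fixes $\omega_jE$ pointwise for large $j$. So every weak limit point of $\pi(\omega_j)v$ lies in $\HH_U$. Since $\Pi\pi(\omega_j)=\Pi$, every such limit point equals $\Pi v$.

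(ii) By the proof of (i), $\pi((3\,j)^X)v'$ tends weakly to $\Pi v'$. These transpositions fix $v$.

(iii) Let $H$ be the pointwise stabilizer of $U\times\{1\}$, so that $g'g^{-1}\in H$. Clearly $p_U\pi(h)=p_U$ for $h\in H$. Hence $p_Ub$ is a homomorphism on $H$, and it suffices to show that it vanishes.

It vanishes on the pointwise stabilizer of $X\times\{1\}$, because that group is generated by involutions. Any $h\in H\cap\Gamma_n$ is conjugated into that group by the element $(1\ \,n{+}1\ \,n{+}2)^{X\setminus U}$ of $H$. So $p_Ub(h)=0$.

(iv) Let $v\in\HH_V$ and $g=(1\,2\,3)^{X\setminus U}$. By (i), $\Pi\pi(g)v\in\HH_{U\cap V}$. Hence $p_Uv=p_U\Pi\pi(g)v\in\HH_{U\cap V}$.
\end{proof}

Let $\PP\subseteq\BB$ be a partition of $X$. Say that $g\in\Gamma_\infty$ \emph{scatters} $\PP$ if there are distinct indices $j_U\geq2$, for $U\in\PP$, such that $g^{-1}(x,1)=(x,j_U)$ for $x\in U$. Such elements exist, as products of $3$-cycles. Put
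\[
c_\PP=-\Pi b(g).
\]
This does not depend on $g$ or on the indices, by Lemma~\ref{support}(iii) and because $b(g\omega)=b(g)$ for $\omega\in W$.

\begin{lem}\label{system}
The space $\HH_X$ is a $\BB$-system for the action $wz=\pi(w_1)z+b(w_1)$, the projections $p_U$, and the maps $D_\PP z=c_\PP+q_\PP z$.
\end{lem}

\begin{proof}
Conditions (S1) and (S2) follow from Lemma~\ref{support}(iii),(iv) and the absence of invariant vectors.

Let $g$ scatter $\PP$. For $U\in\PP$, let $h_U$ be a product of generators with indices in a set $J_U\ni j_U$, where the $J_U$ are pairwise disjoint. Then $b(\prod h_U)=\sum b(h_U)$. The vector $\pi(g)b(h_U)$ is supported on $g(X\times J_U)$, which meets $X\times\{1\}$ in $U\times\{1\}$. By Lemma~\ref{support}(i),
\begin{equation}\label{key}
\Pi b\Bigl(g\prod_Uh_U\Bigr)=-c_\PP+\sum_Up_U\pi(g)b(h_U).
\end{equation}

Suppose that $\PP'$ refines $\PP$. Take for $h_U$ a $W$-conjugate of an element scattering $\PP'$, with the index $1$ moved to $j_U$ and with $1\notin J_U$. Then $g\prod h_U$ scatters $\PP'$, and \eqref{key} gives $q_\PP c_{\PP'}=q_\PP c_\PP$. On $U\times\{1\}$ the map $g^{-1}$ agrees with an element of $W$, so $p_Uc_\PP=0$ for $U\in\PP$. Hence $q_\PP c_{\PP'}=c_\PP$, which is (S3).

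Next let $g'$ scatter $w\PP$, using the index $j_U$ for the atom $wU$. The inverses of $w_1g$ and $g'\prod_Uw_{j_U}$ agree on $X\times\{1\}$. Also, $g'^{-1}$ agrees with $(1\,j_U)^X$ on $wU\times\{1\}$, so $p_{wU}\pi(g')b(w_{j_U})=p_{wU}b(w_1)$. Applying \eqref{key} to $g'$ gives
\[
b(w_1)-\pi(w_1)c_\PP=-c_{w\PP}+\sum_{U\in\PP}p_{wU}b(w_1).
\]
This says that $D_{w\PP}(w\cdot0)=\pi(w_1)D_\PP(0)$. The linear parts of the two sides of (S4) agree by (S1), so (S4) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kazhdan}]
By Proposition~\ref{fixed} and Lemma~\ref{system}, there is an $F$-fixed $z\in\HH_X$ with $D_\LL z=0$. In particular $b(s_1)=(1-\pi(s_1))z$.

For $A\in\LL$ let $\PP_A$ be the partition into $A$ and its complement. The element $(1\,2)^A(1\,3)^X$ scatters $\PP_A$, and $D_{\PP_A}z=0$. Hence $\Pi b((1\,2)^A)=-c_{\PP_A}=q_{\PP_A}z$. Since $\Pi b(s_2)=0$, we obtain
\[
\Pi B_{12}=\sum_s(1-\pi(s_1))z+\sum_Aq_{\PP_A}z.
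\]
By symmetry $\Pi B_{13}=\Pi B_{12}$. Lemmas~\ref{support}(ii) and~\ref{limit}(iii) then give $\|\Pi B_{12}\|^2\leq0$. All the operators applied to $z$ in the display are positive, so every term vanishes. Thus $b(s_1)=0$ and $\Pi b((1\,2)^A)=0$.

Put $a=\|b((1\,2)^A)\|$. By Lemma~\ref{support}(ii), $b((1\,2)^A)$ and $b((1\,3)^A)$ are orthogonal. So on the group $\{\omega^A:\omega\in\operatorname{Sym}(3)\}$, the function $\|b\|^2$ equals $a^2$ on transpositions and $2a^2$ on $3$-cycles. Let $x_i$ and $y_i$ be the values of $b$ on the three even and the three odd elements. Then
\[
0\leq\Bigl\|\sum x_i-\sum y_i\Bigr\|^2=\sum_{i,j}\|x_i-y_j\|^2-\sum_{i<j}\bigl(\|x_i-x_j\|^2+\|y_i-y_j\|^2\bigr)=9a^2-12a^2.
\]
Hence $a=0$. By symmetry $b$ vanishes on all generators, which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{exact}.

\section{Graphs with geometric property (T)}

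We first give a criterion for cohomological property (T) that can be tested on finite graphs. We then reach this criterion by deleting edges, and deduce Theorem~\ref{main}.

\subsection{A local criterion}

A \emph{local metric of radius $r\geq1$} on a graph $Y$ is a finitely supported function $m$ on pairs of vertices at distance at most $2r$, with the following property. On each ball $B(x,r)$ we have $m(y,z)=\|f_x(y)-f_x(z)\|^2$ for some map $f_x$ into a real Hilbert space. Its \emph{energy} and \emph{tension} are
\[
\mathcal E(m)=\sum_{\text{edges }e}m(e),\qquad\mathcal T(m)=\sum_x\Bigl\|\sum_{\text{edges }\{x,y\}}\bigl(f_x(y)-f_x(x)\bigr)\Bigr\|^2.
\]
Edges are counted with multiplicity. Both quantities are linear in $m$. Sums of local metrics are local metrics, and so are restrictions to subgraphs.

\begin{lem}\label{local}
Suppose that there are $r$ and $\varepsilon>0$ such that $\mathcal T(m)\geq\varepsilon\mathcal E(m)$ for all local metrics of radius $r$ on $Y$. Then every harmonic cocycle of $Y$ is zero.
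\end{lem}

\begin{proof}
Let $b$ be a harmonic cocycle, and put $E=\frac12\sum_s\|b(s)\|^2$. Take a partition of $Y$ on each atom of which any two words of length at most $r$ agree everywhere or nowhere. Choose a point $x$ in each atom $U$, and define a squared Hilbert distance on $B(x,r)$ by
\[
m_x(v^{-1}x,w^{-1}x)=\|p_U(b(v)-b(w))\|^2\qquad(|v|,|w|\leq r).
\]
Put $m_x=0$ for all other $x$. If energy and tension are computed from $m_x$ at each vertex $x$, they equal $E$ and $0$.

As the partition is refined, the functions $x\mapsto m_x(v^{-1}x,w^{-1}x)$ converge weak$^*$ to the finitely additive measures $\mu_{v,w}(U)=\|p_U(b(v)-b(w))\|^2$. These measures are consistent in the following sense. If $v^{-1}=v'^{-1}u^{-1}$ and $w^{-1}=w'^{-1}u^{-1}$ on $U$, then the cocycle identity gives $\mu_{v,w}(U)=\mu_{v',w'}(u^{-1}U)$.

So the differences between $m_x$ and $m_{u^{-1}x}$ on common pairs, viewed as finitely many functions of $x$, tend to zero weakly in $\ell^1(Y)$. By Mazur's theorem, for any $\eta>0$ a convex combination of our families satisfies $\sum_yh(y)\leq\eta$, where
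\[
h(y)=\sum_{x,x',z}|m_x(y,z)-m_{x'}(y,z)|
\]
and the sum runs over the terms that are defined.

For each pair $y\neq z$ at distance at most $2r$, choose a ball $B(x,r)$ containing both, and set
\[
m(y,z)=m(z,y)=m_x(y,z)+h(y)+h(z).
\]
Set $m(y,y)=0$. On any ball $B(x,r)$ and for real $c_y$ with $\sum c_y=0$, we have
\[
\sum c_yc_z(m-m_x)(y,z)\leq\sum c_y^2h(y)-2\sum c_y^2h(y)\leq0.
\]
By Schoenberg's criterion, $m$ is a local metric. It has $\mathcal E(m)=E+O(\eta)$ and $\mathcal T(m)=O(\eta)$. Letting $\eta\to0$ gives $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zuk}]
Give each edge of $K$ multiplicity equal to the number of triangles containing it. Let $m$ be a local metric of radius $1$. Apply the Poincar\'e inequality of the link of $x$ to $f_x$, and sum over $x$. This gives $\mathcal E(m)\geq\lambda(2\mathcal E(m)-\mathcal T(m))$, that is, $\mathcal T(m)\geq(2-1/\lambda)\mathcal E(m)$. Now apply Lemma~\ref{local} and Theorem~\ref{exact}.
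\end{proof}

For the rest of the paper, $X=\bigsqcup X_n$ is a union of finite connected graphs. The next lemma turns local metrics into representations of $X$.

\begin{lem}\label{state}
Suppose that for infinitely many $r$ we are given an index $n=n(r)$, a graph $Y$ with vertex set $X_n$, a subset $V\subseteq X_n$, and a local metric $m$ of radius $r$ on $Y$. There are thresholds $\ell=\ell(r)\in[2,r]$ such that the kernels
\[
\kappa(x,y)=\begin{cases}e^{-m(x,y)}&\text{if }\dist_Y(x,y)\leq\ell,\\0&\text{otherwise}\end{cases}
\]
have the following properties.
\begin{enumerate}[(i)]
\item For each $R$, the proportion of $y\in X_n$ for which $\kappa$ is positive definite on $B_X(y,R)$ tends to $1$.
\item For any free ultrafilter on the values of $r$, the functional
\[
\phi(T)=\lim_r\frac1{|X_n|}\sum_{x,y\in V}T(x,y)\kappa(x,y)
\]
has the form $\langle\pi(T)\xi,\xi\rangle$ for a vector $\xi$ in a representation of $X$.
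\end{enumerate}
\end{lem}

\begin{proof}
Among the pairs with $\dist_X\leq R$, let $\nu_{j,R}$ be the proportion with $2^j<\dist_Y\leq2^{j+1}$. Since $\sum_j\nu_{j,R}\leq1$, there is $1\leq j\leq\log_2r$ with $\sum_{R\geq1}2^{-R}\nu_{j,R}\leq1/\lfloor\log_2r\rfloor$. Take $\ell=2^j$.

For fixed $R$, all but a vanishing proportion of the balls $B_X(y,R)$ contain no pair with $\ell<\dist_Y\leq2\ell$. On such a ball, $\dist_Y\leq\ell$ is an equivalence relation, and each class lies in a $Y$-ball of radius $r$. The Gaussian kernel is positive definite on each class, so (i) holds.

By (i), $\phi(T^*T)\geq0$ for all $T$. Since $\Cu[X]$ is spanned by unitaries, the GNS construction gives (ii).
\end{proof}

\subsection{Deleting edges}

Assume that $X$ has geometric property (T). Fix the constants
\[
L=256,\qquad\gamma=L^{-2},\qquad\sigma=\frac1{64L^3}.
\]
Choose $k\geq16$ so that the spectrum of $Q=P^k$ lies in $[0,\sigma/2]\cup\{1\}$ in every representation of $X$. Write $\Omega_k=(w_i)_{i\in[M]}$. Then $\gamma M$ is an integer.

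Let $G_n$ be the graph on $X_n$ with $MQ(x,y)$ edges between distinct $x$ and $y$. Every vertex $y$ has $M$ half-edges, leading to the points $w_iy$. Here we include loops, which are never deleted. We write $\EE_y$ and $\EE_i$ for averages over $X_n$ and $[M]$.

\begin{prop}\label{prune}
Let $0<\eta\leq\gamma\sigma^2/2$. One can delete a proportion at most $\eta$ of the half-edges of each $G_n$ so that the union of the remaining graphs has cohomological property (T).
\end{prop}

\begin{proof}
\emph{The procedure.} Fix $r$ and $n$. Start with $Y^0=G_n$, and give every edge load $0$.

At time $t$, look for a local metric $m_t$ of radius $r$ on $Y^t$ with $\mathcal T(m_t)<\mathcal E(m_t)/r$. If there is none, the procedure \emph{succeeds}. Otherwise add $m_t(e)$ to the load of each edge $e$ of $Y^t$. Here $m_t$ is scaled to be as large as possible subject to two conditions: no load exceeds $1$, and the average load of a half-edge of $G_n$ does not exceed $\eta$. Delete the edges of load $1$ to obtain $Y^{t+1}$. If the average load has reached $\eta$, the procedure stops and \emph{fails}.

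The procedure terminates, and it deletes a proportion at most $\eta$ of the half-edges. If for some $r$ it succeeds for all $n$, we are done by Lemma~\ref{local} and Theorem~\ref{exact}. So suppose that for every $r$ it fails for some $n=n(r)$.

\emph{Notation.} Let $Y$ be the final graph, and let $a(y,i)\in[0,1]$ be the final load of the half-edge $(y,i)$. Let $Z$ be the set of vertices that have lost at least $\gamma M$ half-edges, and let $V=X_n\setminus Z$. For a vertex $y$ write $x_i=w_iy$, and put
\[
\rho=\frac{|Z|}{|X_n|},\quad q(y)=\EE_i1_Z(x_i),\quad a_V(y)=\EE_i\,a(y,i)1_V(x_i),\quad A=\EE_y1_V(y)a_V(y).
\]
Then $\rho\leq\eta/\gamma$ and
\begin{equation}\label{mass}
\eta\leq A+2\rho.
\end{equation}
Since $q=Q1_Z$, the spectral gap on $\ell^2(X_n)$ gives $\EE q^2\leq\rho(\rho+\sigma^2/4)$. Therefore
\begin{equation}\label{qsmall}
\EE q^2\leq\sigma^2\rho,\qquad\EE(1_Zq)\leq\sigma\rho.
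\end{equation}

Fix $y$, and realize $m_t$ on the $Y^t$-ball about $y$ by a map $f_t$. Put $u_i^t=f_t(x_i)-f_t(y)$ if the half-edge $(y,i)$ is present at time $t$, and $u_i^t=0$ otherwise. The vector $u_i=\bigoplus_tu_i^t$ satisfies $\|u_i\|^2=a(y,i)$. Put $\theta(y)=\|\EE_iu_i\|$. The bounds on the tensions give $\EE\theta^2\leq1/r$.

Apply Lemma~\ref{state} to $Y$, $V$ and the local metric $L^{-1}\sum_tm_t$. We obtain $\kappa$ and $\phi$. After passing to the ultralimit, we use the same letters $A$ and $\rho$ for their limits. Geometric property (T) gives
\begin{equation}\label{Tineq}
\phi((1-Q)^2)\geq(1-\sigma)\,\phi(1-Q).
\end{equation}
We estimate both sides. We repeatedly use $1-e^{-s}\geq s/2$ for $0\leq s\leq1$.

\emph{The right-hand side.} For every half-edge, deleted or not, we have $1-\kappa(y,x_i)\geq a(y,i)/(2L)$. Also $\EE(1_Vq)=\rho-\EE(1_Zq)$. By \eqref{qsmall},
\begin{equation}\label{lower}
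\phi(1-Q)\geq\frac A{2L}+(1-\sigma)\rho.
\end{equation}

\emph{The left-hand side.} Apart from a vanishing proportion of vertices $y$, there are unit vectors $\xi_x$, for $x\in B_X(y,k)$, with $\langle\xi_x,\xi_{x'}\rangle=\kappa(x,x')$. We have $\phi((1-Q)^2)=\lim_r\EE_y\Lambda(y)$, where
\[
\Lambda(y)=\|1_V(y)\xi_y-\EE_i1_V(x_i)\xi_{x_i}\|^2,
\]
and the exceptional vertices are omitted.

First let $y\in V$. Let $\mathcal G$ be the set of $i$ for which $(y,i)$ survives in $Y$ and $x_i\in V$. The proportion $\beta$ of the other indices is at most $\min(\gamma,a_V)+q$, so $\beta^2\leq2\gamma a_V+2q^2$. For $i,i'\in\mathcal G$, the inequalities $1-s\leq e^{-s}\leq1-s+s^2/2$ give
\[
\langle\xi_y-\xi_{x_i},\xi_y-\xi_{x_{i'}}\rangle\leq\frac2L\langle u_i,u_{i'}\rangle+\frac{\|u_i-u_{i'}\|^4}{2L^2}.
\]
Moreover $\|u_i-u_{i'}\|^4\leq8(a(y,i)+a(y,i'))$ and $\|\EE_i1_{\mathcal G}(i)u_i\|\leq\theta+\beta$. Therefore
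\begin{equation}\label{live}
\Lambda(y)\leq2\Bigl(\frac2L(\theta+\beta)^2+\frac{8a_V}{L^2}\Bigr)+8\beta^2\leq2\theta^2+\frac{36}{L^2}a_V+20q^2.
\end{equation}

Now let $y\in Z$. Let $J$ index the first $\gamma M$ half-edges deleted at $y$, with ties broken arbitrarily. For $i\in J$, let $\Pi_i$ be the projection onto the summands $t$ at which $(y,i)$ is present. At those times, all $(y,i')$ with $i'\notin J$ are present too. Hence for $i\in J$ and $i'\notin J$,
\[
1-\kappa(x_i,x_{i'})\geq\frac1{2L}\|u_i-\Pi_iu_{i'}\|^2.
\]
We have $\|u_i\|=1$ and $\|\EE_{i'}1_{J^c}(i')u_{i'}\|\leq\theta+\gamma$. Thus
\[
\EE_{i'}1_{J^c}(i')\|u_i-\Pi_iu_{i'}\|^2\geq1-\gamma-2(\theta+\gamma)\geq\tfrac12-2\theta.
\]
Averaging over $i\in J$ and counting both orders of $(i,i')$, we get $1-\|\EE_i\xi_{x_i}\|^2\geq\frac\gamma L(\frac12-2\theta)$. Since $\Lambda(y)\leq(\|\EE_i\xi_{x_i}\|+q)^2$, it follows that
\begin{equation}\label{dead}
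\Lambda(y)\leq1-\frac1{2L^3}+\theta+3q.
\end{equation}

\emph{Conclusion.} Average \eqref{live} and \eqref{dead} over $y$. The terms involving $\theta$ vanish in the limit. Using \eqref{qsmall}, \eqref{Tineq} and \eqref{lower}, we obtain
\[
\Bigl(\frac1{4L}-\frac{36}{L^2}\Bigr)A+\Bigl(\frac1{2L^3}-25\sigma\Bigr)\rho\leq0.
\]
Both coefficients are positive, so $A=\rho=0$. This contradicts \eqref{mass}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We need one standard consequence of expansion. For $\varphi\in\ell^\infty(X)$, let $\bar\varphi$ be the function equal on each component to the average of $\varphi$ over that component.

\begin{lem}\label{flow}
If $X$ is an expander, there is $C$ such that
\[
|\langle\pi(\varphi-\bar\varphi)u,u\rangle|\leq C\|\varphi\|_\infty\|u\|\,\langle\pi(\Delta)u,u\rangle^{1/2}
\]
for all real $\varphi$ and all vectors $u$ in all representations. In particular, if $u$ is invariant, then $\langle\pi(\varphi)u,u\rangle\leq\|\bar\varphi\|_\infty\|u\|^2$.
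\end{lem}

\begin{proof}
By expansion, the sum of $\varphi-\bar\varphi$ over a subset of $X_n$ is at most a constant times $\|\varphi\|_\infty$ times the size of its edge boundary. By the max-flow min-cut theorem, $\varphi-\bar\varphi=\sum_s(s\psi_s-\psi_s)$ for functions with $\|\psi_s\|_\infty\leq C'\|\varphi\|_\infty$. Finally, $|\langle\pi(s\psi-\psi)u,u\rangle|\leq2\|\psi\|_\infty\|u\|\|\pi(s)u-u\|$.
\end{proof}

Suppose that $Y$ is a graph on a subset $V\subseteq X$ whose edges have bounded length in $X$. Then $\Cu[Y]\subseteq1_V\Cu[X]1_V$. So any representation $\HH$ of $X$ gives a representation $p_V\HH$ of $Y$. If $Y$ satisfies the conditions of Theorem~\ref{exact}, it has geometric property (T), and Lemma~\ref{flow} applies to it.

\begin{proof}[Proof of the ``only if'' part]
Clearly $X$ is an expander. Apply Proposition~\ref{prune} with $\eta\leq\delta/4$.

A set $U\subseteq X_n$ with $|U|\leq|X_n|/2$ has at least $M|U|/4$ outgoing half-edges in $G_n$. So after the deletion, the components of size at most $|X_n|/2$ contain at most $4\eta|X_n|$ vertices in total. There is therefore a component $Y_n$ whose vertex set $V_n$ has at least $(1-4\eta)|X_n|$ elements. By Theorem~\ref{exact}, $Y=\bigsqcup Y_n$ is quasi-isometric to a Schreier graph of a Kazhdan group. Put $V=\bigsqcup V_n$. It remains to prove \eqref{core}.

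Suppose that \eqref{core} fails for some $R$. Since the degrees are bounded, we can find $\alpha>0$, distinct indices $n(r)$, sets $U_r\subseteq V_{n(r)}$ of relative size between $\alpha$ and $2\alpha$, and injections $t:U_r\to V_{n(r)}$ such that
\[
\dist_X(x,tx)\leq R,\qquad\dist_Y(x,tx)>r.
\]
Put $U=\bigcup U_r$, and regard $t$ as a partial isometry in $\Cu[X]$.

Apply Lemma~\ref{state} with $m=0$ to the graphs $Y_{n(r)}$, with the remaining vertices isolated, and to the sets $V_{n(r)}$. The resulting vector $\xi$ lies in $p_V\HH$ and is $Y$-invariant. It also satisfies
\[
\langle\pi(t)\xi,\xi\rangle=0,\qquad\|p_U\xi\|^2=\|p_{tU}\xi\|^2\geq\alpha/2,\qquad\langle\pi(1-Q)\xi,\xi\rangle\leq\eta.
\]
By geometric property (T), $\xi=\xi_0+u$, where $\xi_0$ is $X$-invariant and $\|u\|^2\leq2\eta$. The vector $p_Vu$ is $Y$-invariant. Lemma~\ref{flow} for $Y$ shows that $\|p_Uu\|^2$ and $\|p_{tU}u\|^2$ are at most $4\alpha\eta$. Hence
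\[
\alpha\leq\|\pi(t)\xi-p_{tU}\xi\|^2=\|\pi(t)u-p_{tU}u\|^2\leq16\alpha\eta.
\]
This is impossible, because $\eta<1/16$.
\end{proof}

\begin{proof}[Proof of the ``if'' part]
Let $Y$ be the given core, with vertex set $V$. Constants $C$ below depend only on $X$ and $Y$.

Let $\lambda>0$ lie in the spectrum of $\pi(\Delta)$. After passing to an ultrapower, there is a unit vector $v$ with $\pi(\Delta)v=\lambda v$. The edges of $Y$ have bounded length, so $\langle\pi(\Delta_Y)p_Vv,p_Vv\rangle\leq C\lambda$. Since $Y$ has geometric property (T), there is a $Y$-invariant $v_0\in p_V\HH$ with $\|p_Vv-v_0\|^2\leq C\lambda$.

We claim that $\pi(T)v_0=0$ whenever $T\in\Cu[X]$ has zero row sums and $T=T1_V$. Write $T=T_1+T_2$, where $T_1$ consists of the rows whose support has $Y$-diameter at most $R'$. The matrix $T_1^*T_1$ lies in $\Cu[Y]$ and has zero row sums, so $\pi(T_1)v_0=0$. Let $U$ be the set of non-zero columns of $T_2$. By \eqref{core}, its density in $V_n$ tends to zero uniformly in $n$ as $R'\to\infty$. By Lemma~\ref{flow}, $\|\pi(T_2)v_0\|\leq\|\pi(T)\|\|p_Uv_0\|\to0$. This proves the claim.

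We now extend $v_0$ to an $X$-invariant vector. For $j\geq0$ let $W_j$ be the set of points at distance $j$ from $V$. Let $E_j$ be the matrix whose $x$-th row, for $x\in W_j$, is the delta function at a chosen nearest point of $V$; its other rows are zero. By expansion, $|W_j\cap X_n|/|V_n|$ decays exponentially in $j$, uniformly in $n$. This ratio is the average over $V_n$ of the diagonal matrix $E_j^*E_j$. By Lemma~\ref{flow}, the series
\[
\tilde v=\sum_{j\geq0}\pi(E_j)v_0
\]
converges, and $p_V\tilde v=v_0$. Applying the claim to $1_{W_j}(s-1)\sum_{i\leq j+1}E_i$ gives $p_{W_j}(\pi(s)-1)\tilde v=0$ for all $j$. The vector $(\pi(s)-1)\tilde v$ lies in the closed span of the spaces $p_{W_j}\HH$, so it is zero. Thus $\tilde v$ is invariant, and hence orthogonal to $v$.

The vector $u=v-\tilde v$ satisfies $\|u\|\geq1$, $\langle\pi(\Delta)u,u\rangle=\lambda$ and $\|p_Vu\|^2\leq C\lambda$. Lemma~\ref{flow} for $X$, with $\varphi=1_V$, gives
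\[
\tfrac12\|u\|^2\leq C\lambda+C\|u\|\lambda^{1/2}.
\]
So $\lambda$ is bounded below by a positive constant independent of $\pi$.
\end{proof}

\subsection{An example where a proper core is needed}\label{example}

Let $Y_n$ be the Cayley graph of $SL_3(\mathbb Z/p_n)$ for a fixed generating set of $SL_3(\mathbb Z)$, where the primes $p_n$ tend to infinity. Form $X_n$ by adding one edge between two vertices at maximal distance. Then $X=\bigsqcup X_n$ is an expander with core $Y=\bigsqcup Y_n$, so it has geometric property (T).

Based at the new edges, the $X_n$ converge to two Cayley graphs of $SL_3(\mathbb Z)$ joined by a single edge. Suppose that $X$ were quasi-isometric to a Schreier graph of a Kazhdan group $\Gamma$. Passing to a pointed limit would give a connected Schreier graph $Z$ of $\Gamma$ with at least two ends. Take $U\subseteq Z$ with finite boundary such that $U$ and its complement are both infinite. Then $g\mapsto1_{gU}-1_U$ is a cocycle in $\ell^2(Z)$ that is not a coboundary, contradicting property (T). Thus the core in Theorem~\ref{main} cannot be replaced by $X$ itself.

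\end{document}
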